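\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{scholum}[prop]{Scholium}
\newtheorem{mainthem}{Theorem}
\renewcommand{\themainthem}{\Alph{mainthem}}
\theorembodyfont{\upshape}
\newtheorem{defn}[prop]{Definition}
\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
  {\nolinebreak\ $\Box$\end{trivlist}}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\ff}{{\mathbb F}}
\newcommand{\rz}{\widetilde{\mathbb Z}}
\newcommand{\GG}{{\mathbf G}}
\newcommand{\wt}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\cosk}{cosk}
\newcommand{\shom}{\Hom^{\scriptscriptstyle\Delta}}

\title{\bf Linearization of Homotopy Groups\\ in Arbitrary Characteristic}
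\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
In characteristic zero, the homotopy groups of a space of algebra morphisms
are computed by derivations. We determine the exact range in which this
remains true over an arbitrary base. If the cotangent complex has amplitude
$N$ and the primes below $p$ are invertible, the range is $N\leq p-1$ for the
fundamental group and $N\leq 2p-2$ for each higher homotopy group. We also
find the exact ranges in which the comparison is canonical, and in which it
respects the group law.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $A$ and $B$ be perfect resolving algebras over a field of characteristic
zero, and fix a morphism $B\to A$. The main theorem of Behrend~\cite{Beh}
provides canonical bijections
$$h^{-\ell}\,\underline{\rm Der}(B,A)\longrightarrow\pi_\ell\shom(B,A)\,,
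\qquad\ell\geq1\,.$$
They are homomorphisms for $\ell\geq2$, and for $\ell=1$ when the generators
of $B$ lie in a single degree. Later work, recalled below, has removed
perfection and described the group law for $\ell=1$. The hypothesis on the
characteristic remains, and it is the subject of this paper.

Away from characteristic zero, differential graded algebras have to be
replaced by simplicial commutative rings. For morphisms $C\to B\to A$ of such
rings we write
$$\pi_\ell(B/C,A)=\pi_\ell\shom_C(B,A)\,,\qquad
D_\ell(B/C,A)=\Ext_B^{-\ell}(L_{B/C},A)\,.$$
The mapping space is derived, and is pointed by the given morphism $B\to A$.
In characteristic zero, simplicial algebras and non-positively graded
differential graded algebras have the same homotopy theory, and these are the
two groups compared in~\cite{Beh}.

We say that $C\to B$ has {\em amplitude} $N$ if the cotangent complex
$L_{B/C}$ has projective dimension at most $N$ (Definition~\ref{def.amp}).
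No finite generation is required.

\subsubsection*{The main results}

\begin{mainthem}\label{A}
Let $C\to B$ have amplitude $N$, let $A$ be a $B$-algebra, and let $p$ be a
prime such that $(p-1)!$ is invertible in $\pi_0A$. Consider the following
assertions.

(a) There is a bijection $\Xi_\ell:D_\ell(B/C,A)\to\pi_\ell(B/C,A)$, natural
in $A$.

(b) There is a canonical choice of $\Xi_\ell$, natural in $C\to B\to A$.

(c) One can choose $\Xi_\ell$ to be an isomorphism of groups.

\noindent They hold in these ranges:
$$\begin{array}{c|ccc}
 & \ell=1 & \ell=2 & \ell\geq3\\ \hline
(a) & N\leq p-1 & N\leq 2p-2 & N\leq 2p-2\\
(b) & N\leq p-2 & N\leq 2p-3 & N\leq 2p-3\\
(c) & N\leq p-2 & N\leq 2p-3 & N\leq 2p-2
\end{array}$$
The canonical bijection is always an isomorphism of groups. Here the group
law on $D_\ell$ is addition for $\ell\geq2$. On $D_1$ it is the
Campbell--Hausdorff product of a natural Lie bracket, which is nilpotent of
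class at most $N+1$.
\end{mainthem}

In characteristic zero $p$ may be taken as large as we like. Together with
Scholium~\ref{single}, which covers generators of a single degree, this gives
back the statement of Behrend's theorem. At the other extreme, $p=2$ imposes
no condition on $A$. Thus for morphisms of amplitude $1$, such as local
complete intersections, the bijections $\Xi_\ell$ exist over every base.

Our second result says that Theorem~\ref{A} is optimal.

\begin{mainthem}\label{B}
For every prime $p$ and every $\ell\geq1$, each bound in the table is sharp,
even for $C=\ff_p$ and algebras $A$, $B$ with finitely many cells. More
precisely, among such algebras:

(i) if $N$ exceeds the bound in row (a) by one, there are examples with
$$\#\pi_\ell(B/C,A)<\#D_\ell(B/C,A)<\infty\,;$$

(ii) if $N$ equals the bound in row (a), then for a suitable $A$ there is no
family of bijections which is natural in $B$;

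(iii) if $\ell\leq2$ and $N$ equals the bound in row (a), there are examples
in which $\pi_\ell(B/C,A)$ has an element $g$ with $g^p\neq1$.
\end{mainthem}

In (iii), $D_\ell$ is an $\ff_p$-vector space. Every element is therefore
killed by $p$, both for addition and for any group law of the form
$x+y+(\text{brackets})$. Assertion (iii) is the first case of a result which
is valid for all amplitudes.

\begin{mainthem}\label{C}
Let $q>1$ be a power of $p$, and let $\ell$ be $1$ or $2$. The identity
$g^q=1$ holds in $\pi_\ell(B/C,A)$ for all $\ff_p$-algebras $C\to B\to A$
with $C\to B$ of amplitude $N$, if and only if $N<\ell(q-1)$.
\end{mainthem}

For $\ell\geq3$ we show that this identity holds if $N<2(q-1)$ and can fail
if $N\geq\ell(q-1)$. We do not determine the exact exponent in that case.

\subsubsection*{Earlier work}

In characteristic zero, Block and Lazarev~\cite{BL} expressed the homotopy
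groups of function spaces by Andr\'e--Quillen cohomology.
Berglund~\cite{Ber} computed the homotopy groups of Maurer--Cartan spaces,
with the Campbell--Hausdorff product on $\pi_1$. Yalin~\cite{Yal} obtained
the corresponding statement for mapping spaces of algebras over an operad,
without finiteness assumptions. Geometrically, these results identify the
derived loop space with the shifted tangent bundle (compare~\cite{BZN}), whose
Lie structure goes back to Kapranov~\cite{Kap}. We claim nothing new in
characteristic zero.

In characteristic $p$, some failure is to be expected, because of the
homotopy operations of simplicial commutative algebras~\cite{Car,Dwy}. The
closest results known to us concern the Hochschild--Kostant--Rosenberg
spectral sequence of a smooth variety, which corresponds to $\ell=1$. It
degenerates in dimension less than $p$ (Yekutieli~\cite{Yek}), and in
dimension $p$ in the proper case (Antieau--Vezzosi~\cite{AV}). It has no
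differentials before page $p$ (Mundinger~\cite{Mun}), but it need not
degenerate (Antieau--Bhatt--Mathew~\cite{ABM}). The existence of $\Xi_1$ is
close in spirit to the first three of these results. The main new points here
are the range for $\ell\geq2$, which does not depend on $\ell$, and the
sharpness of all the bounds.

Several of our tools are classical. We use the logarithm of the Adams
operations, as in the Hodge decomposition of Hochschild
homology~\cite{GS,Lod,Pir}, and we truncate it as in Lazard's
correspondence~\cite{Laz}. The idea of finding a counterexample over a
classifying stack, and then approximating the stack in the manner
of~\cite{Tot}, is taken from~\cite{ABM}.

\subsubsection*{Overview}

In Section~\ref{sec.simp} we study the algebra which corepresents $\pi_\ell$.
In Section~\ref{sec.lin} we show that it is free in the stated range. This
leads to Theorem~\ref{A} and to one half of Theorem~\ref{C}.
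Section~\ref{sec.counter} contains the counterexamples. They are skeleta of
trivial square zero extensions of the cone over a Grassmannian.

\section{Simplicial algebras}\label{sec.simp}

\subsection{Review and terminology}

Simplicial rings are commutative and carry Quillen's simplicial model
structure. General references are \cite{Qui,Ill} and
\cite[Chapter~25]{SAG}. We regard modules over a simplicial ring $R$ as
objects of its derived category, and write $[M,Z]$ for the morphisms there.
An object is {\em $n$-connective} if its homotopy vanishes below degree $n$,
and {\em $n$-truncated} if it vanishes above degree $n$. The $n$-truncation
of a simplicial ring is given by the coskeleton $\cosk_{n+1}$, which respects
finite gradings.

We put $S^\ell=\Delta^\ell/\partial\Delta^\ell$. For a pointed simplicial set
$T$, the reduced free simplicial abelian group on $T$ is denoted by $\rz T$.

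Recall that for a $B$-algebra $R$ and a simplicial $R$-module $Z$, the space
of $C$-algebra lifts of $B\to R$ to the trivial square zero extension
$R\oplus Z$ is the mapping space from $L_{B/C}$ to $Z$. Recall also that a
tower of fibrations which starts at a point and has connected fibres has a
connected limit, by the Milnor sequence.

\begin{defn}\label{def.amp}
A connective module $M$ has {\bf amplitude} $N$ if $[M,Z]=0$ for every
$(N+1)$-connective module $Z$. A morphism $C\to B$ has {\bf amplitude} $N$ if
$L_{B/C}$ does.
\end{defn}

This property is stable under base change. By the Postnikov tower of $Z$, it
holds for a $B$-module $M$ as soon as $M\otimes_B\pi_0B$ is quasi-isomorphic
to a complex of projectives in degrees $0,\ldots,N$. So perfect amplitude $N$
in the sense of~\cite{Beh} implies amplitude $N$.

For $m,i\geq1$ put
$$c_m(i)=\begin{cases} i&\text{if $m=1$,}\\
m+2i-2&\text{if $m\geq2$.}\end{cases}$$
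We will use the following estimate of Dold--Puppe, Quillen and Illusie. If
$Q$ is a cofibrant $m$-connective module, then
\begin{equation}\label{conn}
\text{$\Sym^iQ$ is $c_m(i)$-connective.}
\end{equation}
It follows from the d\'ecalage formulas $\Sym^i(M[1])=(\Lambda^iM)[i]$ and
$\Sym^i(M[2])=(\Gamma^iM)[2i]$ for the derived functors. See
\cite[I.4.3.2.1]{Ill} or \cite[\S25.2.4]{SAG}. Note that row (a) of our table
reads $N+\ell\leq c_\ell(p)$, and row (b) reads $N+\ell<c_\ell(p)$.

\subsection{Suspensions}

Fix $C\to B\to R$ and $\ell\geq1$. We resolve $B$ over $C$, so that
$B'=R\otimes_CB$ is a cofibrant, termwise polynomial, augmented $R$-algebra.
For a finite pointed simplicial set $T$, define
\begin{equation}\label{smash}
E(T)_n=\bigotimes_{t\in T_n\smallsetminus\{\ast\}}B'_n\,,
\end{equation}
the tensor product being over $R_n$. This is the smash product of $B'$ with
$T$ in the pointed simplicial model category of augmented $R$-algebras. It is
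cofibrant, and for every $R$-algebra $A$ the space $\shom_R(E(T),A)$ is the
space of pointed maps $T\to\shom_C(B,A)$.

Let $E=E(S^\ell)$, let $I$ be its augmentation ideal, and let $Q=I/I^2$.
Then $Q$ is a cofibrant model of $R\otimes_BL_{B/C}[\ell]$. Hence
$$\pi_\ell(B/C,A)=\pi_0\shom_R(E,A)\,,\qquad D_\ell(B/C,A)=[Q,A]\,.$$
We write $\rho$ for both projections $I\to Q$ and $E\to Q$. The next lemma is
a form of Quillen's convergence theorem~\cite{Qui}.

\begin{lem}\label{powers}
We have $I^i/I^{i+1}=\Sym^iQ$. If $Q$ is $m$-connective with $m\geq1$, then
$I^i$ is $c_m(i)$-connective. This always applies with $m=\ell$.
\end{lem}
\begin{pf}
The first claim holds because $E$ is termwise polynomial. The ideal $I^i$ is
the diagonal of a bisimplicial group, whose $n$-th row is the analogous ideal
for the discrete rings $R_n\to B'_n$. Write $B'_n=\Sym F$, with $F$ a free
module contained in the augmentation ideal. Then the $n$-th row is
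$\bigoplus_{j\geq i}\Sym^j(F\otimes\rz S^\ell)$, which is $i$-connective
by~(\ref{conn}). So $I^i$ is $i$-connective for every $i$. On the other hand,
$I^i/I^j$ is $c_m(i)$-connective for all $j$, by the first claim
and~(\ref{conn}). Now take $j$ large.
\end{pf}

\subsection{Adams operations and convolution}

For $a\geq0$, the self-map of $S^\ell$ of degree $a$ defines an endomorphism
of $E$ in the homotopy category of augmented $R$-algebras. As $E$ is fibrant
and cofibrant, we may represent it by an actual endomorphism $\psi^a$. It
preserves all the ideals $I^i$. We have $\psi^a\psi^b\simeq\psi^{ab}$, and
$g\psi^a=g^a$ for $g\in\pi_\ell(B/C,A)$.

\begin{lem}\label{adams}
On $I^i/I^{i+1}$, the map $\psi^a$ is homotopic to multiplication by $a^i$.
\end{lem}
\begin{pf}
Passing to indecomposables commutes with smash products. So $\psi^a$ is
simplicially homotopic to $a$ on the cofibrant module $Q$. The termwise
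functor $\Sym^i$ preserves simplicial homotopies.
\end{pf}

The group law of $\pi_\ell$ is corepresented by a morphism
$E\to E\otimes_RE$ in the homotopy category. For an $R$-algebra $A$, it makes
the group of {\em module} maps
$$H=[E,A]$$
into an associative $\pi_0A$-algebra: the product $f\ast f'$ is the
composition of $E\to E\otimes_RE$, $f\otimes f'$ and the multiplication of
$A$. The unit is $E\to R\to A$. Forgetting the multiplicative structure of a
morphism gives a group homomorphism $\pi_\ell(B/C,A)\to H^\times$.

Let $J\subset H$ be the ideal of maps which vanish on $R\subset E$. The image
of $\pi_\ell$ lies in $1+J$. Elements of $J$ factor through the projection
$E\to I$. Therefore every element of $J^i$ factors through a sum of copies of
$I^{\otimes i}$. By Lemma~\ref{powers}, if $Q$ is $m$-connective, then
\begin{equation}\label{Jconn}
\text{every element of $J^i$ factors through an $im$-connective module.}
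\end{equation}

\section{Linearization of homotopy groups}\label{sec.lin}

In this section $C\to B$ has amplitude $N$, so that $Q$ has amplitude
$N+\ell$. We assume that $(p-1)!$ is invertible in $R$. For Theorem~\ref{A}
one takes $R=B[1/(p-1)!]$.

\subsection{Sections}

By a {\em section} we mean an element $s\in[Q,I]$ with $\rho s=1$.

\begin{lem}\label{free}
A section $s$ induces a weak equivalence $\Sym Q\to E$. Hence
\begin{align*}
\pi_\ell(B/C,A)&\longrightarrow D_\ell(B/C,A)\\*
g&\longmapsto gs
\end{align*}
is a bijection, natural in the $R$-algebra $A$.
\end{lem}
\begin{pf}
Represent $s$ by a map of simplicial modules. The induced morphism of
algebras respects the powers of the augmentation ideals. By
Lemma~\ref{powers}, it is a weak equivalence on their successive quotients.
On both sides, the connectivity of these powers tends to infinity.
\end{pf}

We define $\Xi_\ell$ to be the inverse of this bijection. To find sections,
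consider the truncated logarithm
$$\lambda(x)=\sum_{j=1}^{p-1}\frac{(-1)^{j-1}}{j}(x-1)^j
=\sum_{a=0}^{p-1}\lambda_ax^a\,.$$
Its coefficients lie in $\zz[1/(p-1)!]$. Substituting $x=\exp t$ shows that
\begin{equation}\label{moments}
\sum_a\lambda_aa^i=\delta_{i1}\,,\qquad\text{for $0\leq i<p$.}
\end{equation}
Put $e=\sum_a\lambda_a\psi^a$. This is a module endomorphism of $E$ which
preserves the ideals $I^i$. It is homotopic to the identity on $Q$, and to
zero on $I^i/I^{i+1}$ for $2\leq i<p$. For $g\in\pi_\ell(B/C,A)$ we have
$ge=\lambda(g)$ in $H$.

\begin{lem}\label{nil}
If $[M,I^p]=0$, then $e$ acts nilpotently on $[M,I^2]$. Hence it acts
nilpotently on the kernel of $\rho:[M,I]\to[M,Q]$.
\end{lem}
\begin{pf}
For $2\leq i<p$, the map $e$ carries $[M,I^i]$ into the image of
$[M,I^{i+1}]$.
\end{pf}

\begin{prop}\label{sections}
(i) If $N+\ell\leq c_\ell(p)$, a section exists.

(ii) If $N+\ell<c_\ell(p)$, there is a unique section $s$ with
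$\psi^as=as$ for all $a\geq0$. The resulting bijection $\Xi_\ell$ is natural
in $C\to B\to A$.
\end{prop}
\begin{pf}
(i) Let $\theta\in[Q[-1],I^2]$ be the boundary map of the extension
$I^2\to I\to Q$. Since $e$ is an endomorphism of this extension which induces
the identity on $Q$ in the derived category, we have $e\theta=\theta$. The
module $I^p[1]$ is $(N+\ell+1)$-connective, by Lemma~\ref{powers}. So
Lemma~\ref{nil} applies to $M=Q[-1]$, and gives $\theta=0$.

(ii) Now Lemma~\ref{nil} applies to every $M$ of amplitude $N+\ell$. For such
$M$,
\begin{equation}\label{rigid}
\text{if $u\in[M,I]$ satisfies $\rho u=0$ and $eu=u$, then $u=0$.}
\end{equation}
Let $s_0$ be a section. Since $\rho(es_0-s_0)=0$, the section $s=e^ns_0$ is
fixed by $e$ for large $n$. Applying (\ref{rigid}) to $\psi^as-as$, we find
that $s$ has the required property. By~(\ref{moments}), any section with this
property is fixed by $e$. So (\ref{rigid}) also gives uniqueness.

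Finally, suppose that $C_1\to B_1\to R_1$ satisfies the same hypotheses and
maps to $C\to B\to R$. We obtain a morphism $\phi:R\otimes_{R_1}E_1\to E$
which commutes with the $\psi^a$ up to homotopy. Let $\bar\phi$ be its effect
on indecomposables. Then (\ref{rigid}) shows that
$\phi\,(R\otimes s_1)-s\bar\phi=0$, which is the asserted naturality.
\end{pf}

We call the section in (ii) {\em canonical}. Its defining property does not
involve $p$. We have proved rows (a) and (b) of Theorem~\ref{A}.

\subsection{The group law}

\begin{prop}[Homomorphism]\label{homo}
Let $\ell\geq2$ and $N+\ell<p\ell$. If $s_0$ is a section, then the bijection
defined by the section $s=es_0$ is an isomorphism of abelian groups.
\end{prop}
\begin{pf}
We have $gs=\lambda(g)s_0$. Any two elements $g$, $h$ of $\pi_\ell$ commute,
so $\lambda(g\ast h)-\lambda(g)-\lambda(h)$ lies in $J^p$.
By~(\ref{Jconn}), its composition with $s_0$ vanishes.
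\end{pf}

For $\ell=2$ the hypothesis says $N\leq2p-3$. For $\ell\geq3$ it follows from
$N\leq2p-2$. The canonical section is of the required form, being fixed by
$e$. To complete the proof of Theorem~\ref{A}, it remains to treat $\ell=1$.

\begin{prop}[Campbell--Hausdorff]\label{bch}
Let $\ell=1$ and $N\leq p-2$, and let $s$ be the canonical section. Then
$$\{x,y\}=(x\rho\ast y\rho-y\rho\ast x\rho)\,s$$
makes $D_1(B/C,A)$ into a Lie algebra over $\pi_0A$, nilpotent of class at
most $N+1$. The bijection $\Xi_1$ carries its Campbell--Hausdorff product to
the product of $\pi_1(B/C,A)$.
\end{prop}
\begin{pf}
Let $J'\subset H$ consist of the maps which factor through a $p$-connective
module. This is a two-sided ideal: if $f$ factors through $Z$, then
$f\ast f'$ and $f'\ast f$ factor through $Z\otimes_RE$. It contains $J^p$,
by~(\ref{Jconn}). Since $N+1<p$, we have $fs=0$ for all $f\in J'$. Therefore
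$x\mapsto x\rho$ embeds $D_1$ as a submodule $\mathfrak g$ of $H/J'$, with
left inverse $f\mapsto fs$.

Identify $E$ with $\Sym Q$ by means of $s$. As $\psi^as=as$, the algebra
endomorphism $\psi^a$ becomes multiplication by $a^i$ on $\Sym^iQ$.
By~(\ref{moments}), the difference $e-s\rho$ factors through
$\bigoplus_{i\geq p}\Sym^iQ$, which is $p$-connective. Thus
\begin{equation}\label{log}
\lambda(g)=(gs)\rho\quad\text{in $H/J'$,}\qquad\text{for all $g\in\pi_1$.}
\end{equation}
So $\lambda$ is a bijection $\pi_1\to\mathfrak g$, inverse to $\Xi_1$.

Let $Z_i$ be the term of degree $i$ of the Campbell--Hausdorff series. For
$i<p$ it is a Lie polynomial over $\zz[1/(p-1)!]$. Because $J^p\subset J'$,
we have
\begin{equation}\label{CH}
\lambda(g\ast h)=\sum_{i=1}^{p-1}Z_i\big(\lambda(g),\lambda(h)\big)
\quad\text{in $H/J'$.}
\end{equation}
Hence $\sum_{i<p}t^iZ_i(x,y)\in\mathfrak g$ for all $x,y\in\mathfrak g$ and
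$t=0,\ldots,p-1$. The corresponding Vandermonde determinant is invertible, so
each $Z_i(x,y)$ lies in $\mathfrak g$. If $p>2$, the case $i=2$ shows that
$\mathfrak g$ is closed under commutators. If $p=2$, these commutators
vanish. So $\mathfrak g$ is a Lie subalgebra of $H/J'$, with the stated
bracket. Brackets of $N+2$ elements vanish by~(\ref{Jconn}). The last claim
is~(\ref{CH}).
\end{pf}

\begin{scholum}\label{single}
Suppose that $L_{B/C}$ is $r$-connective. Then $\Xi_\ell$ exists whenever
$N+\ell\leq c_{r+\ell}(p)$. If $N\leq2r$, then the bijection $\Xi_1$ defined
by any section is a homomorphism for the addition of $D_1$.
\end{scholum}
\begin{pf}
For the first claim, use Lemma~\ref{powers} with $m=r+\ell$ in the proof of
Proposition~\ref{sections}. For the second, note that $g\ast h-g-h+1$ lies in
$J^2$. By~(\ref{Jconn}), its composition with a section vanishes if
$N+1<2(r+1)$.
\end{pf}

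If all generators of $B$ have degree $r$, then $N=r$, and both conditions
hold already for $p=2$.

\subsection{What can we say for large amplitude?}

\begin{prop}\label{upper}
Let $R$ be an $\ff_p$-algebra and $q=p^j$. If $N+\ell<c_\ell(q)$, then
$g^q=1$ for every $R$-algebra $A$ and every $g\in\pi_\ell(B/C,A)$.
\end{prop}
\begin{pf}
For every $M$, the map $e$ acts nilpotently on $[M,I^2/I^p]$. So the proof of
Proposition~\ref{sections} gives, without any condition on $N$, a section
$\bar s:Q\to I/I^p$ with $\psi^p\bar s\simeq p\bar s=0$. As in
Lemma~\ref{free}, it extends to a weak equivalence of augmented algebras
$$\phi:\Sym Q\,/\Sym^{\geq p}Q\longrightarrow E/I^p\,.$$
A simplicial null-homotopy of $\psi^p\bar s$ extends multiplicatively to one
of $\psi^p\phi$. So $\psi^p$ induces the trivial endomorphism of $E/I^p$ in
the homotopy category of augmented algebras. By homotopy lifting along the
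fibration $E\to E/I^p$, we may replace $\psi^p$ by a homotopic endomorphism
$\chi$ of $E$ with $\chi(I)\subset I^p$. Then $\psi^q\simeq\chi^j$ factors
through the subalgebra $R\oplus I^q$.

It now suffices to show that the space of augmented morphisms
$E\to R\oplus I^q$ is connected. By Lemma~\ref{powers}, it is the homotopy
limit of the spaces of augmented morphisms $E\to R\oplus I^q/I^n$, $n\geq q$.
The fibres of this tower are the mapping spaces from $Q$ to $\Sym^nQ$. They
are connected, by~(\ref{conn}) and our hypothesis.
\end{pf}

\section{Counterexamples}\label{sec.counter}

From now on $k=\ff_p$. We fix $\ell\geq1$ and put $c=c_\ell(p)$. The part of
weight $w$ of a graded simplicial ring $A$ is denoted by $A\wt w$.

\subsection{Preliminaries}

A {\em cell algebra} over $k$ is a union of skeleta $B_{(n)}$, where
$B_{(0)}$ is a polynomial ring and $B_{(n)}$ is the homotopy pushout of
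$$k\longleftarrow F_n\longrightarrow B_{(n-1)}\,,\qquad
F_n=\Sym(k^{r_n}[n-1])\,.$$
The skeleton $B_{(n)}$ has amplitude $n$, and $F_n$ has amplitude $n-1$. In
analogy with~\cite{Beh}, we call $B$ {\em quasi-finite} if it has finitely
many cells in each dimension, and {\em finite} if it has finitely many cells
altogether. If $\pi_0B$ is a finitely generated $k$-algebra and all $\pi_iB$
are finitely generated modules, then $B$ has a quasi-finite model, obtained
by killing cycles.

\begin{lem}[Skeleta]\label{skeleta}
(i) Let $B$ be quasi-finite and let $A$ be a $t$-truncated $B$-algebra. The
restriction map $\pi_\ell(B/k,A)\to\pi_\ell(B_{(N)}/k,A)$ is injective if
$t\leq N+\ell$, and bijective if $t<N+\ell$. The same holds for $D_\ell$.

(ii) Let $B$ be finite and $A$ quasi-finite. For large $n$, the base point
$B\to A$ lifts to $A_{(n)}$ up to homotopy, and replacing $A$ by $A_{(n)}$
changes neither $\pi_\ell(B/k,A)$ nor $D_\ell(B/k,A)$.
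\end{lem}
\begin{pf}
The pushout defining $B_{(n)}$ gives a fibre sequence of mapping spaces, and
hence an exact sequence
\begin{multline}\label{cells}
\pi_{\ell+1}(F_n/k,A)\longrightarrow\pi_\ell(B_{(n)}/k,A)\longrightarrow\\
\longrightarrow\pi_\ell(B_{(n-1)}/k,A)\longrightarrow\pi_\ell(F_n/k,A)\,.
\end{multline}
The outer terms are $(\pi_{\ell+n}A)^{r_n}$ and $(\pi_{\ell+n-1}A)^{r_n}$.
There is an analogous sequence for $D_\ell$, with the same outer terms. This
proves (i), as the towers in question are eventually constant up to homotopy.

For (ii), note that $A_{(n)}\to A$ becomes arbitrarily highly connected. By
induction on the cells of $B$, so do the induced maps on mapping spaces out
of $B$ and out of $L_{B/k}$.
\end{pf}

\begin{lem}[Counting]\label{count}
Let $A=A\wt0\oplus\ldots\oplus A\wt n$ be a graded simplicial ring with
$A\wt0$ discrete, and let $C\to B\to A\wt0$ be given. Suppose that
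$D_\ell(B/C,A)$ is finite. Then
$$\#\pi_\ell(B/C,A)\leq\#D_\ell(B/C,A)\,.$$
If equality holds, then $\pi_\ell(B/C,A)\to\pi_\ell(B/C,A/A\wt{\geq2})$ is
surjective.
\end{lem}
\begin{pf}
Put $G_w=\pi_\ell(B/C,A/A\wt{>w})$. Then $G_0$ is trivial. For $w\geq1$, the
preimage of $A\wt0$ under $A/A\wt{>w}\to A/A\wt{\geq w}$ is the trivial
square zero extension $A\wt0\oplus A\wt w$. So we have exact sequences of
groups
$$D_\ell(B/C,A\wt w)\longrightarrow G_w\longrightarrow G_{w-1}\,.$$
The group $D_\ell(B/C,A)$ is the direct sum of the terms on the left. This
gives the inequality, and equality forces every $G_w\to G_{w-1}$ to be onto.
\end{pf}

\subsection{Two equivariant classes}

For a finite pointed simplicial set $T$, let $K_j(T)$ be the quotient of
$\rz[T^{\wedge j}]$ by the span of all tuples with a repeated entry. Its
normalized complex is a bounded complex of finitely generated {\em free}
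$\zz\Sigma_j$-modules. For $T=S^\ell$ it vanishes above degree $j\ell$.

Let $q>1$ be a power of $p$, and let $V=k^q$ be the standard representation
of the algebraic group $\GG=GL_q$. Consider the surjection of simplicial
rational representations
$$\mathsf S=\rz[(S^\ell)^{\wedge q}]\otimes_{\Sigma_q}V^{\otimes q}
\longrightarrow
\mathsf E=K_q(S^\ell)\otimes_{\Sigma_q}V^{\otimes q}\,.$$
Note that $\mathsf S=\Sym^q(V\otimes\rz S^\ell)$. We view both as objects of
the derived category $D(\GG)$ of rational representations.

The {\em multilinear part} of a representation is its weight space of weight
$(1,\ldots,1)$. This is an exact functor to $k\Sigma_q$-modules. It takes
$\mathsf S$ to $k\otimes\rz[(S^\ell)^{\wedge q}]$, whose homology is
one-dimensional and lies in degree $q\ell$. It takes $\mathsf E$ to
$k\otimes K_q(S^\ell)$. We need one standard fact (see
\cite[\S\S2--3]{FS}). If $G$ is a finite dimensional polynomial
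representation of $GL_q$, homogeneous of degree $q$, then
$\Hom_\GG(V^{\otimes q},G)$ is the multilinear part of $G$, and
$\Ext^i_\GG(V^{\otimes q},G)=0$ for $i>0$.

For $q=p$, the complex $\mathsf S$ is $c$-connective by~(\ref{conn}). Let
$G=\pi_c\mathsf S$, and let $\kappa:\mathsf S\to G[c]$ be the truncation map.

\begin{lem}[Obstruction]\label{obstruction}
Let $q=p$. The restriction of $\kappa$ to the kernel of
$\mathsf S\to\mathsf E$ is non-zero in $D(\GG)$.
\end{lem}
\begin{pf}
We have to show that $\kappa$ does not factor through $\mathsf E$.

Suppose that $\ell\leq2$, so that $c=p\ell$. Then $\kappa$ is a
quasi-isomorphism on multilinear parts. A factorization would exhibit a shift
of a one-dimensional $k\Sigma_p$-module as a retract of the perfect complex
$k\otimes K_p(S^\ell)$. After restriction to $\zz/p$, the trivial module would
have finite projective dimension, which is false.

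Suppose that $\ell\geq3$, so that $c<p\ell$. Then the multilinear part of $G$
is zero, and so $\Ext^\ast_\GG(V^{\otimes p},G)=0$. As $\mathsf E$ is a
bounded complex of sums of copies of $V^{\otimes p}$, every morphism
$\mathsf E\to G[c]$ vanishes. (This is a variant of Pirashvili's vanishing
lemma.) It remains to see that $G\neq0$.

One of the weight spaces of $G$ is $\pi_c\Sym^p(k\otimes\rz S^\ell)$. The
algebra $\Sym(k\otimes\rz S^\ell)$ is the monoid algebra of the infinite
symmetric product of $S^\ell$. So the Dold--Thom theorem gives
$$\bigoplus_i\pi_\ast\Sym^i(k\otimes\rz S^\ell)
=H_\ast\big(K(\zz,\ell);k\big)\,.$$
By~(\ref{conn}), the terms with $i>p$ vanish in degree $c$. For $i<p$, the
$i$-th term is the $i$-th graded symmetric power of $k[\ell]$. Thus these
terms account only for the powers of the fundamental class $\iota$. By Cartan
and Serre~\cite{Car}, the cohomology of $K(\zz,\ell)$ is a free graded
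commutative algebra (a polynomial algebra if $p=2$). For $\ell\geq3$, its
generators include both $\iota$ and $P^1\iota$ (respectively $Sq^2\iota$).
The latter has degree $\ell+2p-2=c$. So the term $i=p$ is non-zero in
degree $c$.
\end{pf}

Let $q$ again be any power of $p$. Choose a finite pointed simplicial set $T$
and maps $h,f:T\to S^\ell$, such that $h$ is a weak equivalence and $fh^{-1}$
has degree $q$.

\begin{lem}[Trace]\label{trace}
The maps $K_j(h)$ are quasi-isomorphisms. The endomorphism $\Psi$ of
$\mathsf E$ induced by $K_q(f)K_q(h)^{-1}$ is non-zero in $D(\GG)$.
\end{lem}
\begin{pf}
Filter $\rz[T^{\wedge n}]$ by the number $j$ of distinct entries of a tuple.
The $j$-th quotient is the sum of $S(n,j)$ copies of $K_j(T)$, naturally in
$T$. Here $S(n,j)$ is the Stirling number of the second kind. The first claim
follows by induction. In particular, $K_q(h)$ is an equivariant homotopy
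equivalence, so that $\Psi$ is defined.

Let $\Lambda_j$ be the Lefschetz number of $K_j(f)K_j(h)^{-1}$, and put
$x=(-1)^\ell q$. The filtration gives $x^n=\sum_jS(n,j)\Lambda_j$ for all
$n\geq1$. Hence
$$\Lambda_j=x(x-1)\cdots(x-j+1)\,.$$

For an endomorphism $u$ of a finitely generated free module over
$\zz\Sigma_q$ or $k\Sigma_q$, let $t(u)$ be the coefficient of the neutral
element in the sum of the diagonal entries of $u$. This is a component of the
Hattori--Stallings trace, and satisfies $t(uv)=t(vu)$. So its alternating sum
over a bounded free complex is invariant under chain homotopy. Over $\zz$,
the ordinary trace of $u$ is $q!\,t(u)$. Therefore the alternating sum for
$K_q(f)K_q(h)^{-1}$ is
$$\frac{\Lambda_q}{q!}=\binom{\pm q}{q}\equiv\pm1\pmod p\,,$$
where we have used $(1+z)^{\pm q}\equiv(1+z^q)^{\pm1}$. Thus the multilinear
part of $\Psi$ is not null-homotopic over $k\Sigma_q$. As the complex is
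free, it is non-zero in the derived category.
\end{pf}

\subsection{From representations to rings}

A vector bundle of rank $q$ on a $k$-scheme $U$ defines an exact functor
$F\mapsto F_U$ from representations of $\GG$ to quasi-coherent sheaves on
$U$. It takes $V$ to the given bundle.

\begin{lem}[Approximation]\label{approx}
Let $\phi:F'\to F''$ be a non-zero morphism in $D(\GG)$ between bounded
complexes of finite dimensional representations. Then there exist a finitely
generated $k$-algebra $R$, an open set $U\subset\spec R$, and a finitely
generated $R$-module $M$, such that $M|_U$ is locally free of rank $q$ and
$\phi_U\neq0$ in the derived category of $U$.
\end{lem}
\begin{pf}
View $\phi$ as an element of $H^0(\GG,F)$, where $F=\Hom_k(F',F'')$. Let $W$
be the affine space of $n\times q$ matrices and $W^\circ$ the locus of rank
$q$. Then $Y=W^\circ/\GG$ is a Grassmannian, and
$$R\Gamma(Y,F_Y)=R\Gamma\big(\GG,F\otimes
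R\Gamma(W^\circ,\mathcal O)\big)\,.$$
The constants are an equivariant direct summand of $\mathcal O(W)$. The
complement of $W^\circ$ has codimension $n-q+1$, so the fibre of
$\mathcal O(W)\to R\Gamma(W^\circ,\mathcal O)$ has no cohomology below degree
$n-q+1$. Hence $H^0(\GG,F)\to H^0(Y,F_Y)$ is injective for large $n$.

Let $R$ be the homogeneous coordinate ring of $Y$, and let $U$ be the
complement of the vertex in $\spec R$. Then $U\to Y$ is a
$\mathbb G_m$-torsor, so $H^0(Y,F_Y)$ is a direct summand of $H^0(U,F_U)$.
For $M$ we take any coherent extension of $V_U$.
\end{pf}

Given such $R$, $U$ and $M$, let
$$B=R\oplus M$$
be the trivial square zero extension. It is an ordinary ring of finite type
over $k$. Every $R$-algebra $A$ is a $B$-algebra via $B\to R$. This
retraction splits the fibration $\shom_k(B,A)\to\shom_k(R,A)$, and also the
transitivity triangle of cotangent complexes, after base change to $R$. So we
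have a short exact sequence
\begin{equation}\label{split}
1\longrightarrow\pi_\ell(B/R,A)\longrightarrow\pi_\ell(B/k,A)
\longrightarrow\pi_\ell(R/k,A)\longrightarrow1\,,
\end{equation}
and a similar one for $D_\ell$.

Choose a simplicial resolution $M_\bullet\to M$ by finitely generated free
modules. Formula~(\ref{smash}) preserves weak equivalences between termwise
flat augmented $R$-algebras, because tensor powers and diagonals do. So we
may use the model $R\oplus M_\bullet$ to compute the algebra $E$ which
corepresents $\pi_\ell(B/R,\,\cdot\,)$ in the homotopy category. Then $E(T)$
is graded, with
$$E(T)\wt j=K_j(T)\otimes_{\Sigma_j}M_\bullet^{\otimes j}\,.$$
Moreover, $E=E(S^\ell)$ is a quotient of the free algebra
$S=\Sym(M_\bullet\otimes\rz S^\ell)$, and the two agree in weights $0$ and
$1$.

Locally on $U$, the map $M_\bullet\to M$ is a simplicial homotopy
equivalence. Hence the restriction of $S\wt q\to E\wt q$ to $U$ is
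quasi-isomorphic to $\mathsf S_U\to\mathsf E_U$. For the same reason, the
weight $q$ part of $\psi^q=E(f)E(h)^{-1}$ restricts to $\Psi_U$.

\subsection{Sharpness of the bounds}

\begin{prop}\label{order}
There are finite $k$-algebras $B'\to A'$, where $B'$ has no cells above
dimension $c-\ell+1$ and $\pi_{c+1}A'=0$, such that
$$\#\pi_\ell(B'/k,A')<\#D_\ell(B'/k,A')<\infty\,.$$
\end{prop}
\begin{pf}
Take $q=p$, and apply Lemma~\ref{approx} to the morphism of
Lemma~\ref{obstruction}. Let $Z$ be the normalized complex of
$\ker(S\wt p\to E\wt p)$. It consists of finitely generated projective
$R$-modules. Put $G_R=\pi_c(S\wt p)$. The composition
$$o:Z\longrightarrow S\wt p\longrightarrow G_R[c]$$
is non-zero, because its restriction to $U$ is. So $o$ defines a non-zero
element of the finitely generated module
$${\rm coker}\big(\Hom(Z_{c-1},G_R)\to\Hom(Z_c,G_R)\big)\,.$$
By Krull's intersection theorem, this element remains non-zero modulo some
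power $\mathfrak m^n$ of some maximal ideal. Let $\bar R=R/\mathfrak m^n$,
which is a finite ring. As the $Z_i$ are projective, it follows that
\begin{equation}\label{obar}
Z\longrightarrow S\wt p\longrightarrow(\bar R\otimes_RG_R)[c]
\quad\text{is non-zero.}
\end{equation}

Define
$$A=\cosk_{c+1}\big(\bar R\otimes_RS/S\wt{>p}\big)\,.$$
This is a graded, $c$-truncated $R$-algebra with finite homotopy groups. We
have $A\wt0=\bar R$ and $A\wt p\simeq(\bar R\otimes_RG_R)[c]$. Since $B$ and
$R$ are of finite type over $k$, the groups $D_\ell(B/R,A)$ and
$D_\ell(R/k,A)$ are finite.

\medskip\noindent{\sc Claim.} The element of
$\pi_\ell(B/R,A/A\wt{\geq2})$ given by
$$E\longrightarrow E/E\wt{\geq2}=S/S\wt{\geq2}\longrightarrow
A/A\wt{\geq2}$$
does not lift to $\pi_\ell(B/R,A)$.

\medskip
Suppose that $g:E\to A$ is a lift. The composition $S\to E\to A$ is
represented by the algebra morphism which extends some module map
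$u:S\wt1\to A$. We are free to change $u$ by a homotopy. So we may assume
that its component of weight $0$ is zero, and that its component of weight
$1$ is the canonical map. In a product of $p$ values of $u$, the components
of weight at least $2$ contribute only to weights above $p$. Therefore
$S\wt p\to E\to A\to A\wt p$ is the canonical map. But this composition
vanishes on $Z$, which contradicts~(\ref{obar}). The claim is proved.

By Lemma~\ref{count}, we now have
$$\#\pi_\ell(B/R,A)<\#D_\ell(B/R,A)\,,\qquad
\#\pi_\ell(R/k,A)\leq\#D_\ell(R/k,A)\,.$$
Multiplying, and using~(\ref{split}), we get
$\#\pi_\ell(B/k,A)<\#D_\ell(B/k,A)<\infty$. Choose quasi-finite models of $B$
and $A$. Put $B'=B_{(c-\ell+1)}$, and let $A'$ be a sufficiently high
skeleton of $A$. By Lemma~\ref{skeleta}, neither group changes.
\end{pf}

Since $c-\ell$ is the bound in row (a), this proves Theorem~\ref{B}(i). The
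following corollary is Theorem~\ref{B}(ii).

\begin{cor}
There is no natural family of bijections
$D_\ell(B/k,A')\to\pi_\ell(B/k,A')$, as $B\to A'$ ranges over the morphisms
from finite $k$-algebras of amplitude $N=c-\ell$.
\end{cor}
\begin{pf}
Such bijections would preserve neutral elements, by naturality for $k\to B$.
Consider the attaching map $F_{N+1}\to B'_{(N)}$ of the top cells of $B'$.
Both its source and its target have amplitude $N$. Since $\pi_{c+1}A'=0$,
the sequence~(\ref{cells}) identifies $\pi_\ell(B'/k,A')$ with the kernel of
$$\pi_\ell(B'_{(N)}/k,A')\longrightarrow\pi_\ell(F_{N+1}/k,A')\,.$$
The same is true for $D_\ell$. So $\pi_\ell(B'/k,A')$ and $D_\ell(B'/k,A')$
would have the same order.
\end{pf}

\begin{prop}\label{lower}
Let $q>1$ be a power of $p$. There are finite $k$-algebras $B'\to A'$, where
$B'$ has amplitude $\ell(q-1)$, and an element $g\in\pi_\ell(B'/k,A')$ with
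$g^q\neq1$.
\end{prop}
\begin{pf}
Apply Lemma~\ref{approx} to the morphism $\Psi$ of Lemma~\ref{trace}. Let
$$A=\cosk_{q\ell+1}\big(E/E\wt{>q}\big)\,,$$
and let $g\in\pi_\ell(B/R,A)$ be the projection $E\to A$. In weight $q$, the
morphism $g^q=g\psi^q$ is the composition of $\psi^q$ with the
$q\ell$-truncation of $E\wt q$. Over $U$ this truncation is a
quasi-isomorphism, because $\mathsf E$ vanishes above degree $q\ell$. So the
composition restricts to $\Psi_U\neq0$. The neutral element vanishes in
positive weights, and so $g^q\neq1$.

Both $B$ and $A$ have quasi-finite models. Put $B'=B_{(\ell(q-1))}$.
By~(\ref{split}) and Lemma~\ref{skeleta}(i), the homomorphisms
$$\pi_\ell(B/R,A)\longrightarrow\pi_\ell(B/k,A)\longrightarrow
\pi_\ell(B'/k,A)$$
are injective. By Lemma~\ref{skeleta}(ii), we may replace $A$ by a finite
algebra $A'$.
\end{pf}

For $\ell\leq2$ we have $c_\ell(q)=q\ell$. So Propositions~\ref{upper}
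and~\ref{lower} together prove Theorem~\ref{C}. The case $q=p$ of
Proposition~\ref{lower} is Theorem~\ref{B}(iii).

Finally, Theorem~\ref{B}(i) shows that row (a) of the table is sharp, and
also row (c) for $\ell\geq3$. Part (ii) does the same for row (b), and part
(iii) for the two remaining entries of row (c).

\end{document}
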